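\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{\bf Equilibrium Distributions in Open and Closed Interacting Systems:
Sharp Bounds from the Heat Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract:} {\small
The uniform distribution in the volume $H\le E$ (open system) is compared with the
microcanonical distribution on the surface $H=E$ (closed system) for constraints $H$
that are convex but need not be additive. For $N$ equivalent agents with $d$
coordinates each, and $H$ even in every coordinate, the two distributions of any $k$
agents differ in total variation by at most $k\sqrt{d/(NC)}$, where $C$ is the heat
capacity. The range and strength of the interaction are arbitrary. The cube gives
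equality, and the order is optimal for every $C$ between $1$ and $N/36$. For an
interacting gas the error is at most $2k/N$. For the surface area of a convex body
with these symmetries, and for the canonical ensemble, it is at most $k\sqrt{d/N}$,
and the range $k=o(\sqrt N)$ cannot be enlarged. Under permutation symmetry alone,
similar bounds hold for the deviations from the mean.}

\medskip
\noindent{\it Key--Words:} Equiprobability, equivalence of ensembles, heat capacity,
convex bodies, total variation

\section{Introduction}

This paper compares the volume-based and surface-based descriptions of $N$
interacting agents. L\'opez-Ruiz, Sa\~nudo and Calbet \cite{LSC} computed the
distribution of one agent in a pyramid and in a ball, and found the same limits as on
the corresponding surfaces. For $k$ agents, the total variation distance to the limit
is known to be $O(k/N)$ for the simplex and the sphere \cite{DF87}, for the cone
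measure of $\ell_p$ spheres \cite{RR}, and for general additive constraints, with a
constant depending on the constraint \cite{DF88,JP}. For the surface area of $\ell_p$
spheres, Naor and Romik \cite{NR} obtained $O(k/N+1/\sqrt N)$; limit laws for their
curvature measures are given in \cite{KMP}. All these results use the additive form
of the constraint. The results for interacting systems that we know are asymptotic
\cite{Tou}, or rely on decay of correlations or on local limit theorems
\cite{BrC,CO}.

Section \ref{S2} derives an inequality between the open and closed averages of an
observable. It needs only convexity and reflection symmetry, and the interaction
enters it through one number, the heat capacity $C$.

Section \ref{S3} applies it to the equilibrium distribution of $k$ agents and gives
the main result, Eq.~(\ref{main}). The motivating examples are economies with a
non-additive budget and gases with a convex interaction. The comparison of surface
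area with volume is also extended there from $\ell_p$ balls to all convex bodies with
the same symmetries.

Section \ref{S4} constructs systems that show the bounds to be optimal. Conclusions
are drawn in section \ref{S5}.

\section{Derivation of the Heat Capacity Inequality}
\label{S2}

\subsection{Convex open systems}

Consider a system with state $x\in\R^n$ and a convex energy
$H:\R^n\to\R\cup\{+\infty\}$, where $+\infty$ marks the forbidden states. We assume
that the sets $K_E=\{H\le E\}$ are compact and that their volume $V(E)$ is positive
for $E>E_0=\min H$. The open system is the uniform distribution $\mu_E$ on $K_E$, and
$\mu_E(F)$ denotes the mean of $F$.

By the Brunn--Minkowski inequality, the entropy $\ln V$ is concave. Its right
derivative $\beta(E)$ is the inverse temperature, with Boltzmann's constant set to
one. It is nonincreasing and right-continuous. We also allow $E=E_0$ when $V(E_0)>0$
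and $\beta(E_0)<\infty$.

The symmetry of the system is described by finitely many unit vectors $\theta_a$. We
assume that the reflections in the hyperplanes $\theta_a^\perp$ leave $H$ invariant
and generate a finite group $\Gamma$, and that for some weights $c_a>0$ the matrix
\begin{equation}
P=\sum_a c_a\,\theta_a\theta_a^{T}
\label{P}
\end{equation}
is an orthogonal projection. An observable is a bounded Borel function with
$F(x)=F(Px)$. Its sensitivity $b(F)$ is defined by
\begin{equation}
\omega_a=\sup_{x,s}|F(x+s\theta_a)-F(x)|,\qquad b(F)^2=\sum_a c_a\,\omega_a^2 .
\label{b}
\end{equation}
Our first aim is to prove that, for any two energies $E$ and $E'$,
\begin{equation}
|\mu_{E'}(F)-\mu_E(F)|^2\le b(F)^2\,(E'-E)\,\big(\beta(E)-\beta(E')\big).
\label{open}
\end{equation}

The proof combines Bochner's formula with reflection symmetry. That idea is due to
Klartag \cite{Kla}, and its form with a decomposition (\ref{P}) is due to Barthe and
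Cordero-Erausquin \cite{BC}. Both papers use it to bound variances under one fixed
measure. The closest earlier estimate for two measures is that of Eldan and Klartag
\cite{EK}, who bound the Wasserstein distance between two convex bodies by their
Brunn--Minkowski deficit.

\medskip\noindent{\it Smoothing.}
Let $\varrho(x,t)$ be the distance from $(x,t)$ to the closed convex set
$\{H(x)\le t\}\subset\R^{n+1}$. For $m\ge1$, let $\Phi$ be the convolution of
$m\varrho$ with a smooth radial probability density supported in the ball of radius
$m^{-2}$. Then $\Phi$ is smooth, convex and $\Gamma$-invariant in $x$. Its
derivatives are bounded, and $|\Phi-m\varrho|\le1/m$.

A convex function with compact sublevel sets satisfies $H(x)\ge\alpha|x|-\alpha'$ for
some $\alpha>0$. Hence
$\varrho\ge(\alpha|x|-\alpha'-t)/\sqrt{1+\alpha^2}$, which justifies the
differentiations under the integral sign below. Put
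\[
\psi(t)=-\ln\int e^{-\Phi(x,t)}dx,\qquad \rho(x,t)=e^{\psi(t)-\Phi(x,t)} .
\]
Write $\av{\cdot}$ for the mean with density $\rho(\cdot,t)$, and let
$g=\partial_t\Phi-\av{\partial_t\Phi}$. Differentiation gives
\begin{equation}
\frac{d}{dt}\av{F}=-\av{Fg},\qquad \psi''=\av{\partial_t^2\Phi}-\av{g^2}.
\label{der}
\end{equation}

\medskip\noindent{\it Use of convexity.}
Fix $t$ and let $Lu=\rho^{-1}{\rm div}(\rho\nabla u)$ for $u\in C_c^\infty(\R^n)$.
Bochner's formula and an integration by parts give
\[
\av{(Lu)^2}=\av{\|D^2u\|^2+D_x^2\Phi(\nabla u,\nabla u)},\qquad
\av{g\,Lu}=-\av{\nabla\partial_t\Phi\cdot\nabla u},
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. Together with (\ref{der}) they yield
\begin{align}
\av{(Lu-g)^2}+\psi''
&=\av{\|D^2u\|^2}
+\av{D_x^2\Phi(\nabla u,\nabla u)+2\nabla\partial_t\Phi\cdot\nabla u+\partial_t^2\Phi}
\nonumber\\
&\ge\av{\|D^2u\|^2}.
\label{boch}
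\end{align}
The discarded term is the full Hessian of $\Phi$ evaluated on the vector
$(\nabla u,1)$. Identities of this kind underlie the local proofs of Pr\'ekopa's
theorem \cite{BBN,Ngu}.

For a smooth positive probability density $\rho$, the functions $Lu$ with
$u\in C_c^\infty$ are dense in the mean-zero subspace of $L^2(\rho)$ (\cite{CFM}; see
also \cite[proof of Lemma 1]{BC}). Choose $u_j$ with $Lu_j\to g$. Since $\rho$ and
$g$ are $\Gamma$-invariant, we may average over $\Gamma$ and take each $u_j$
invariant. By (\ref{boch}),
\begin{equation}
\limsup_{j}\av{\|D^2u_j\|^2}\le\psi''.
\label{hess}
\end{equation}

\medskip\noindent{\it Use of symmetry.}
Let $u\in C_c^\infty$ be $\Gamma$-invariant, and let $\partial_a$ denote the
derivative along $\theta_a$. Consider a line $s\mapsto y+s\theta_a$ with
$y\perp\theta_a$. On it, $\rho$ is even and log-concave, so it decreases in $|s|$.
The function $v=\partial_au$ is odd, so $v(0)=0$. Therefore
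\[
\int_0^\infty|\rho'|\,|v|\,ds
\le\int_0^\infty|v'(r)|\int_r^\infty\big(-\rho'(s)\big)\,ds\,dr
=\int_0^\infty\rho\,|v'|\,dr ,
\]
and on the whole line $\int|(\rho v)'|\le2\int\rho|v'|$. Because $\int(\rho v)'=0$,
we may subtract from $F$ the midpoint of its range on the line. This gives
\begin{equation}
\Big|\int F\,(\rho v)'\,ds\Big|\le\omega_a\int\rho\,|v'|\,ds .
\label{line}
\end{equation}

By (\ref{P}),
\[
\rho\,Lu=\sum_ac_a\,\partial_a(\rho\,\partial_au)+{\rm div}\big(\rho\,(I-P)\nabla u\big).
\]
The last term integrates to zero on each translate of $\ker P$, and $F$ is constant
on such a translate. We integrate (\ref{line}) over $y$ and apply the Cauchy--Schwarz
inequality:
\[
|\av{F\,Lu}|\le\sum_ac_a\,\omega_a\av{|\partial_a^2u|}
\le b(F)\Big\langle\sum_ac_a(\partial_a^2u)^2\Big\rangle^{1/2}
\le b(F)\av{\|D^2u\|^2}^{1/2}.
\]
The last step holds because, for a symmetric matrix $M$,
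\[
\sum_ac_a(\theta_a\cdot M\theta_a)^2\le\sum_ac_a|M\theta_a|^2={\rm tr}(MPM)\le\|M\|^2 .
\]
Taking $u=u_j$ and using (\ref{der}) and (\ref{hess}), we find
\begin{equation}
\Big|\frac{d}{dt}\av{F}\Big|\le b(F)\sqrt{\psi''(t)} .
\label{speed}
\end{equation}

\medskip\noindent{\it Removal of the smoothing.}
Integrating (\ref{speed}) with the Cauchy--Schwarz inequality gives (\ref{open}) for
the smoothed system, with $-\psi'$ in place of $\beta$. As $m\to\infty$, the function
$e^{-\Phi}$ tends pointwise to the indicator of $\{H(x)\le t\}$ and is dominated by
$e^{1-\varrho}$. So $\av{F}\to\mu_t(F)$ and $\psi(t)\to-\ln V(t)$ for $t>E_0$. The
functions $\psi$ are convex, hence $\psi'\to-\beta$ wherever $\ln V$ is
differentiable. This proves (\ref{open}) for $E,E'$ outside a countable set. Both
sides are right-continuous in $E$ and $E'$, so (\ref{open}) holds in general.

\medskip
Equation (\ref{open}) also leads to the Boltzmann factor. Suppose $\beta(E)>0$, and
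let $\gamma_E$ be the canonical distribution, with density proportional to
$e^{-\beta(E)H}$. Since $e^{-\beta H}=\beta\int_H^\infty e^{-\beta t}dt$, it is a
mixture of open systems:
\[
\gamma_E=\int_{E_0}^\infty\mu_t\,W(t)\,dt,\qquad W(t)\propto e^{-\beta(E)t}\,V(t).
\]
The probability density $W$ is log-concave, and $W'=(\beta(t)-\beta(E))W$ almost
everywhere. Thus
\[
\int(t-E)\big(\beta(E)-\beta(t)\big)W\,dt=-\int(t-E)\,W'\,dt=1-(E-E_0)\,W(E_0^+)\le1 .
\]
From (\ref{open}) and Jensen's inequality we conclude that
\begin{equation}
|\gamma_E(F)-\mu_E(F)|\le b(F).
\label{can}
\end{equation}

\subsection{Convex closed systems}

We keep the same assumptions, with $\beta(E)>0$. Let $\mu_{E,h}$ be the uniform
distribution on the shell $K_{E+h}\setminus K_E$. The closed system $\nu_E$ is its
weak limit as $h\downarrow0$. Limit points exist by compactness, and everything below
holds for any of them. At a regular level of a smooth $H$, this is the usual
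microcanonical distribution, proportional to $\delta(H-E)\,dx$.

The temperature is $T=1/\beta=V/V'$, and the heat capacity $C$ is defined by the
right derivative
\begin{equation}
\frac1C=\frac{dT}{dE}=1-\frac{VV''}{V'^{\,2}} .
\label{C}
\end{equation}
We consider energies at which this derivative exists. As $T$ is monotone, almost
every energy with $\beta(E)>0$ qualifies.

Splitting $K_{E+h}$ into $K_E$ and the shell, we have
\[
\mu_{E,h}(F)-\mu_E(F)=\frac{V(E+h)}{V(E+h)-V(E)}\,\big(\mu_{E+h}(F)-\mu_E(F)\big).
\]
The fraction is $(1+o(1))/(\beta h)$. Also $\beta(E)-\beta(E+h)=h\beta^2/C+o(h)$, so
by (\ref{open}) the last factor is at most $b(F)\,h\beta/\sqrt C+o(h)$ in absolute
value. Letting $h\downarrow0$, we obtain for every continuous observable the heat
capacity inequality
\begin{equation}
|\nu_E(F)-\mu_E(F)|\le\frac{b(F)}{\sqrt C}\,.
\label{closed}
\end{equation}

\section{Derivation of the Equivalence of the Equilibrium Distributions}
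\label{S3}

\subsection{Homogeneous multi-agent systems}
\label{S31}

Take $N$ agents with states $x_i\in\R^d$, so that $n=dN$. Let $H$ be as in section
\ref{S2} and even in each of the $n$ coordinates. We call the system homogeneous if
$H$ is invariant under a group $\mathcal G$ of permutations that acts transitively on
the agents. Examples are the group of all permutations and the translations of a
periodic lattice.

Fix any $k$ agents $i_1,\dots,i_k$. Let $\Delta_k(\mu,\nu)$ be the total variation
distance between their joint distributions under $\mu$ and $\nu$, that is, the
largest difference between the probabilities of an event concerning these agents. It
equals the supremum of $|\mu(f)-\nu(f)|$ over continuous functions
$f(x_{i_1},\dots,x_{i_k})$ with values in $[0,1]$.

Given such an $f$, define
\begin{equation}
F(x)=\frac1{|\mathcal G|}\sum_{\pi\in\mathcal G}f(x_{\pi(i_1)},\dots,x_{\pi(i_k)}).
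\label{sym}
\end{equation}
The three ensembles are $\mathcal G$-invariant, so $F$ and $f$ have the same mean in
each. We take as $\theta_a$ the $dN$ coordinate vectors, with $c_a=1$ and $P=I$. By
transitivity, each agent occurs in a fraction $k/N$ of the terms of (\ref{sym}).
Hence $\omega_a\le k/N$ and $b(F)^2\le dk^2/N$.

Substitution in (\ref{closed}) and (\ref{can}) gives the main result. {\it For every
homogeneous convex system that is even in each coordinate, and all $1\le k\le N$,}
\begin{equation}
\boxed{\;\Delta_k(\mu_E,\nu_E)\le k\sqrt{\frac{d}{N\,C}}\;}
\label{main}
\end{equation}
{\it and}
\begin{equation}
\Delta_k(\mu_E,\gamma_E)\le k\sqrt{\frac dN}\,.
\label{maincan}
\end{equation}

An extensive heat capacity thus gives the error $O(k/N)$ of the additive case. This
is the usual thermodynamic situation. Indeed,
$\int_{E_1}^{E_2}dE/C\le T(E_2)-T(E_1)$. So on an energy window of length of order
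$N$ in which $T$ stays bounded, the mean of $1/C$ is $O(1/N)$.

The closed system can also be defined geometrically, by giving equal probability to
equal areas. Let $K$ be a convex body with the above symmetries, $\mu_K$ its uniform
distribution, and $\sigma_K$ its normalized surface area. Take
$H(x)={\rm dist}(x,K)$ and $E=0$. By the local Steiner formula \cite[Ch.~4]{Sch},
$\nu_0=\sigma_K$, and $V$ is a polynomial with nonnegative coefficients on
$[0,\infty)$. Then (\ref{C}) gives $C\ge1$, and (\ref{main}) becomes
\begin{equation}
\Delta_k(\mu_K,\sigma_K)\le k\sqrt{\frac dN}\,.
\label{surf}
\end{equation}
For $d=1$ and fixed $k$, this is the order $N^{-1/2}$ found in \cite{NR} for $\ell_p$
balls, now valid for every such body with constant one.

\subsection{Multi-agent economic systems}
\label{S32}

Let the coordinates now be nonnegative amounts of money or goods. Suppose first that
$H$ is convex, $\mathcal G$-invariant and nondecreasing in each coordinate on
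$\R_+^n$. Replacing every coordinate by its absolute value extends $H$ to a convex
function on $\R^n$ that is even in each coordinate. This multiplies $V$ by $2^n$ and
leaves $C$ unchanged. Taking absolute values maps the new ensembles to the original
ones, so (\ref{main}) and (\ref{maincan}) hold for this economy. For $H=\sum x_i$ one
has $C=N$, and the pyramid of \cite{LSC} is recovered with error at most $k/N$.

Monotonicity fails for budgets that strongly penalize inequality, such as
\[
H=\sum_ix_i+\frac JN\sum_{i<j}|x_i-x_j|^r,\qquad x_i\ge0,\quad r\ge1,
\]
with $J$ large. To cover them, let $d=1$ and assume no symmetry other than invariance
under all permutations. We use the directions $\theta_{ij}=(e_i-e_j)/\sqrt2$, $i<j$,
along which two agents exchange money. The corresponding reflections are the
transpositions. With $c_{ij}=2/N$, Eq.~(\ref{P}) holds with $(Px)_i=x_i-\bar x$,
where $\bar x=\sum x_i/N$.

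Let $\Delta_k^\circ$ be the total variation distance for the $k$ deviations
$x_i-\bar x$, $i\le k$. Define $F$ by (\ref{sym}), with the deviations as arguments.
A move along $\theta_{ij}$ preserves $\bar x$, so it changes only two deviations.
Hence $\omega_{ij}\le2k/N$. Since $\sum c_{ij}=N-1$, we get $b(F)^2\le4k^2/N$, and
\begin{equation}
\Delta_k^\circ(\mu_E,\nu_E)\le\frac{2k}{\sqrt{NC}},\qquad
\Delta_k^\circ(\mu_E,\gamma_E)\le\frac{2k}{\sqrt N},\qquad
\Delta_k^\circ(\mu_K,\sigma_K)\le\frac{2k}{\sqrt N},
\label{perm}
\end{equation}
the last bound holding for every permutation-invariant convex body $K$.

The mean must be subtracted here. Let $H=|\bar x|$ on the set
$\{\max x_i-\min x_i\le1\}\subset\R^N$, and $H=+\infty$ elsewhere. Then $V\propto E$
and $C=1$. The event $|x_1|\ge E-1$ is certain in the closed system, but has
probability at most $2/E$ in the open one, for every $N$.

\subsection{Multi-particle systems}

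Consider $N\ge5$ particles with positions $q_i\in\R^s$, rescaled momenta
$p_i\in\R^s$, and
\[
H=\sum_i|p_i|^2+U(q_1,\dots,q_N),
\]
where $U$ is convex with compact sublevel sets. Integration over the momenta gives
the classical formula \cite{PHT}
\[
V(E)\propto\int(E-U(q))_+^{\,sN/2}\,dq .
\]
Differentiating twice and applying the Cauchy--Schwarz inequality, we get
$VV''\ge(1-\frac2{sN})V'^{\,2}$. By (\ref{C}), $C$ is at least its ideal gas value
$sN/2$.

If $U$ has the symmetries of section \ref{S31}, then (\ref{main}) with $d=2s$ gives
\begin{equation}
\Delta_k(\mu_E,\nu_E)\le\frac{2k}N
\label{gas}
\end{equation}
for the positions and momenta of $k$ particles. The bound holds at every energy and
does not depend on $U$.

Suppose instead that $s=1$ and that $U$ is only permutation-invariant. This includes
$U=\sum_i\phi(q_i)+\sum_{i<j}\chi(q_i-q_j)$ with a convex confining potential $\phi$
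and an even convex pair potential $\chi$. We use the coordinate directions for the
momenta and the directions $\theta_{ij}$ for the positions. Then
$b(F)^2\le k^2/N+4k^2/N$, and for the variables $(q_i-\bar q,\,p_i)$, $i\le k$,
\begin{equation}
\Delta_k^\circ(\mu_E,\nu_E)\le\sqrt{10}\,\frac kN\,.
\label{pair}
\end{equation}

\section{Derivation of the Lower Bounds}
\label{S4}

\subsection{Systems with a given heat capacity}

We begin with the cube, where $H$ is the largest absolute value of the $dN$
coordinates. Here $V=(2E)^{dN}$ and $C=dN$, so the right side of (\ref{main}) is
$k/N$. The event that one of the $k$ agents has a coordinate equal to $\pm E$ has
probability $k/N$ in the closed system and zero in the open one. Thus (\ref{main}) is
an equality for all $N$, $k$ and $d$.

The cube with $d=1$ also shows that (\ref{maincan}) has the right order. Now
$W(t)\propto t^Ne^{-Nt/E}$. By the central limit theorem, $W$ gives the set
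$t\ge E(1+N^{-1/2})$ a probability at least $c>0$, independent of $N$. The event
$\max_{i\le k}|x_i|>E$ is impossible under $\mu_E$, so
\begin{equation}
\Delta_k(\mu_E,\gamma_E)\ge c\,\big[1-(1+N^{-1/2})^{-k}\big],
\label{lowcan}
\end{equation}
which is of order $\min(1,k/\sqrt N)$.

We next show that the dependence on $C$ in (\ref{main}) is optimal for smaller heat
capacities. Let $N\ge36$, and give each agent two goods $x_i,z_i\ge0$. Put
$H=\max x_i$ when $\max x_i+\sum z_i\le1$, and $H=+\infty$ otherwise. This is a
monotone economy with $d=2$, and
\[
V(E)\propto\int_0^E\Omega(t)\,dt,\qquad \Omega(t)=t^{N-1}(1-t)^N .
\]
Let $\ell=\Omega'/\Omega$, and let $\av{\cdot}$ now denote the mean on $[0,E]$ with
weight $\Omega$. Then $\beta=\av{\ell}$ and $V''/V=\av{\ell'+\ell^2}$, so
\[
\frac{\beta^2}C=-\beta'\le\av{-\ell'}=\av{\frac{N-1}{t^2}+\frac N{(1-t)^2}}.
\]
Let $1/5\le E\le1/2$. The ratio $\Omega(t)/t^2$ increases on $[0,1/5]$. So the
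conditional mean of $t^{-2}$ on that interval is at most its mean for the weight
$t^2$, which is $75$. Elsewhere $t^{-2}\le25$. It follows that
\begin{equation}
\beta^2/C=-\beta'\le100N\qquad(1/5\le E\le1/2).
\label{curv}
\end{equation}

At $E=(N-1)/(2N-1)$ we have $V''=0$, so $C=1$. At $E=1/4$, since $\ell$ decreases,
$\beta\ge\ell(1/4)\ge5N/3$, and (\ref{curv}) gives $C\ge N/36$. By continuity, every
$C\in[1,N/36]$ occurs at some $E\in[1/4,1/2]$.

Fix such an $E$ and put $\delta=1/(10\sqrt{NC})$, so that $E-\delta\ge1/5$. By
(\ref{curv}), $\beta(E)\,\delta\le1$ and
\[
\ln\frac{V(E)}{V(E-\delta)}\le\beta(E)\,\delta+50N\delta^2\le\frac32 .
\]
Given $H=t$, one randomly chosen $x_i$ equals $t$, and the others are independent and
uniform on $[0,t]$. The event $A=\{\max_{i\le k}x_i>E-\delta\}$ therefore has
conditional probability zero for $t\le E-\delta$, and
\[
\Pi(t)=1-\Big(1-\frac kN\Big)\Big(\frac{E-\delta}t\Big)^k
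\]
for larger $t$. This function is increasing, and $\nu_E(A)=\Pi(E)\ge1-e^{-2k\delta}$.
Hence $\nu_E(A)-\mu_E(A)\ge\Pi(E)\,V(E-\delta)/V(E)$, which gives
\begin{equation}
\Delta_k(\mu_E,\nu_E)\ge e^{-3/2}\Big(1-e^{-k/(5\sqrt{NC})}\Big).
\label{lowC}
\end{equation}
For $d=2$, all $k$ and all $1\le C\le N/36$, the largest possible distance between
the open and closed distributions is thus of exact order $\min(1,k/\sqrt{NC})$.

\subsection{Systems with an equiprobable surface}

It remains to show that (\ref{surf}) has the right order. We construct a polytope
with two kinds of facets, which the area and the volume weight differently.

Let $d=1$. Write $x_{(1)}\ge\dots\ge x_{(N)}$ for the ordered absolute values of the
coordinates, and put $\lambda=\ln2$. Define two norms and a convex body by
\begin{gather*}
Q_1=\sum_i|x_i|+Nx_{(1)},\qquad
Q_2=\sum_i|x_i|+\frac N2\big(x_{(1)}+x_{(2)}\big)+\sqrt N\,x_{(1)},\\
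K=\{Q_1\le N,\ Q_2\le N+\lambda\sqrt N\}.
\end{gather*}
With $r=(1+\lambda/\sqrt N)^{-1}$, the norm with unit ball $K$ is
$\|x\|_K=(Q_1+Z_+)/N$, where
\begin{equation}
Z=rQ_2-Q_1=r\Big[G_N-\frac N2\big(x_{(1)}-x_{(2)}\big)\Big],\qquad
G_N=\sqrt N\Big(x_{(1)}-\frac{\lambda Q_1}N\Big).
\label{Z}
\end{equation}

Up to signs and permutations, the facets with $Z<0$ have normal $(N+1,1,\dots,1)$,
and those with $Z>0$ have normal $(N/2+\sqrt N+1,\,N/2+1,\,1,\dots,1)$. The distance
$h$ from the origin to their hyperplanes tends to $1$ and to $\sqrt2$, respectively.

Let $\kappa$ be the cone measure, that is, the radial projection of $\mu_K$ on the
boundary. Then $d\sigma_K\propto h^{-1}d\kappa$. Moreover $\kappa$ is the closed
system for $H=\|x\|_K$ at $E=1$, where $C=N$. So (\ref{main}) gives
$\Delta_k(\mu_K,\kappa)\le k/N$, and it suffices to separate $\kappa$ from $\sigma_K$.

Let $Y$ have density proportional to $e^{-Q_1}$, and evaluate $Z$ and $G_N$ at $Y$.
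Put $Y_{(N+1)}=0$ and $\xi_j=(N+j)(Y_{(j)}-Y_{(j+1)})$. Since $Q_1=\sum\xi_j$, the
$\xi_j$ are independent exponential variables of mean one. Weighting the law of $Y$
by $e^{-Z_+}$ gives a density proportional to $e^{-N\|y\|_K}$. Hence $X=Y/\|Y\|_K$
has law $\kappa$ under the weight $e^{-Z_+}$, and law $\sigma_K$ under the weight
$e^{-Z_+}/h$.

Under the unweighted law,
\[
G_N=\frac1{\sqrt N}\sum_{j=1}^N\xi_j\Big(\frac N{N+j}-\lambda\Big).
\]
Its mean tends to zero and its variance to $1/2-\lambda^2>0$. By the central limit
theorem, $(G_N,\xi_1)$ converges in law to a pair $(G,\xi)$ of independent variables,
with $G$ a centered Gaussian and $\xi$ exponential. Jointly with this,
$Z\to G-\xi/2$.

Let $R$ be the number of indices with $|X_i|>\lambda$. For $0\le j<N$, the inequality
$R>j$ means $Y_{(j+1)}>\lambda\|Y\|_K$, that is,
\begin{equation}
\sqrt N\sum_{l\le j}\frac{\xi_l}{N+l}<G_N-\frac{\lambda Z_+}{\sqrt N}\,.
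\label{R}
\end{equation}
The left side increases with $j$, and for $j=\lfloor y\sqrt N\rfloor$ it tends to $y$
in probability. Hence $R/\sqrt N-(G_N)_+\to0$ in probability. For $j\ge1$,
Eq.~(\ref{R}) and the Chebyshev and Chernoff inequalities also give
\[
\Pr(R>j)\le\Pr\Big(G_N>\frac j{4\sqrt N}\Big)+\Pr\Big(\sum_{l\le j}\xi_l<\frac j2\Big)
\le O(N/j^2)+e^{-j/6}.
\]
So $R/\sqrt N$ is uniformly integrable.

Now take $A=\{\max_{i\le k}|x_i|>\lambda\}$. Given the ordered values of $Y$, the
probability that $X\in A$ is
\[
\Pi=1-\binom{N-R}k\Big/\binom Nk\le\frac{kR}N .
\]
Let $N\to\infty$ along a sequence with $k/\sqrt N\to\tau\in[0,1]$. Then
$(\sqrt N/k)\,\Pi$ converges, jointly with $Z$, to
\[
\varphi(G)=\frac{1-e^{-\tau G_+}}{\tau},
\]
read as $G_+$ when $\tau=0$. The weights are bounded, and $G\ne\xi/2$ almost surely.
Uniform integrability therefore yields
\begin{equation}
\frac{\sqrt N}k\big(\kappa(A)-\sigma_K(A)\big)\longrightarrow
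\frac{\eta\;{\rm Cov}_*\big(\varphi(G),\mathbf 1_{G>\xi/2}\big)}
{1-\eta\,{\Pr}_*(G>\xi/2)},\qquad \eta=1-\frac1{\sqrt2},
\label{lim}
\end{equation}
where the star refers to the law of $(G,\xi)$ weighted by $e^{-(G-\xi/2)_+}$ and
normalized.

Given $G=y\le0$, the event $G>\xi/2$ is impossible. Given $G=y>0$, it has weight
$2e^{-y}(1-e^{-y})$, and its complement has weight $e^{-2y}$. Its conditional
probability is then $(2e^y-2)/(2e^y-1)$. This probability and $\varphi(y)$ both
vanish for $y\le0$ and increase strictly for $y>0$. So the covariance in (\ref{lim})
is positive.

Every sequence with $N\to\infty$ and $k\le\sqrt N$ has a subsequence of the kind just
considered, and $\Delta_k$ is nondecreasing in $k$. Consequently there are $c>0$ and
$N_0$ such that
\begin{equation}
\Delta_k(\mu_K,\sigma_K)\ge c\,\min\Big(1,\frac k{\sqrt N}\Big)
\qquad(N\ge N_0,\ 1\le k\le N).
\label{lowsurf}
\end{equation}
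In particular, the range $k=o(N)$ proved in \cite{NR} for $\ell_p$ balls does not
extend to all convex bodies with the same symmetries.

\section{Conclusion}
\label{S5}

The agreement between open and closed systems found in \cite{LSC} does not require an
additive constraint. For homogeneous convex systems with reflection symmetry, the
distributions of $k$ agents differ by at most $k\sqrt{d/(NC)}$ at every finite $N$.
The cube shows that the constant is best possible, and Eq.~(\ref{lowC}) shows the
same for the dependence on the heat capacity.

The bounds also separate three notions of equivalence that coincide for the pyramid
and the ball. The volume and the energy surface agree for $k=o(\sqrt{NC})$, which for
an interacting gas includes all $k=o(N)$. The volume agrees with the surface area,
and with the canonical ensemble, for $k=o(\sqrt N)$. Particular additive systems do
better in these two comparisons \cite{JP,NR}, but Eqs.~(\ref{lowcan}) and
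(\ref{lowsurf}) show that the class as a whole does not.

Convexity and reflection symmetry are both used in the proof, and we make no claim
for systems that lack them. Equiprobability itself has been assumed throughout, and
not derived from a dynamics.

\end{document}
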